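\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Exp}{\mathtt{Exp}}
\newcommand{\Expm}{\Exp/{\equiv}}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\gs}{/\!/}
\newcommand{\R}[1]{\ensuremath{(\mathsf{R#1})}}
\newcommand{\Rs}{\ensuremath{(\mathsf{R1}^{\circ})}}

\title{A Short Completeness Proof for\\
Processes Parametrised by an Algebraic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
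Schmid, R\'o\.zowski, Silva and Rot axiomatise behavioural equivalence for
recursive processes whose branching is given by an algebraic theory. We give a
short proof of their completeness theorem. It uses neither the finiteness of the
state space of a term nor the uniqueness of solutions to systems of equations:
one induction on terms replaces both. Their unfolding axiom turns out to be
unsound without a side condition. We prove soundness and completeness with the
side condition, which implies their completeness theorem as stated.
\end{abstract}

\section{Introduction}

Completeness proofs for calculi of recursive processes usually follow a plan laid
down by Salomaa~\cite{salomaa} and Milner~\cite{milner84}. One shows that each
term provably solves a finite system of equations, that equivalent terms solve a
common system, and that any two solutions of that system are provably equal.

Schmid, R\'o\.zowski, Silva and Rot~\cite{srsr} carry out this plan for a whole
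family of calculi, in which nondeterministic choice is replaced by the operations
of any finitary algebraic theory. Conditional and probabilistic branching are
instances. Their main theorem says that the equations of the theory and three
laws for recursion derive every behavioural equivalence between terms. The proof
has four ingredients: local finiteness of the coalgebra of terms, a
correspondence between solutions and coalgebra homomorphisms, Milner's theorem on
existence and uniqueness of solutions, and a criterion for completeness in terms
of finality (Lemma~5.3, Theorems~5.2 and~5.3, and Lemma~5.2
of~\cite{srsr}).\footnote{All references to~\cite{srsr} are to the arXiv
version.}

Of these, we keep only the existence of solutions. The idea is to build a map on
terms that identifies behaviourally equivalent terms, fixes variables, and
commutes with branching and prefixing, all up to provable equality. Such a map
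must also commute with guarded recursion, because a guarded equation in one
unknown has only one solution. It is therefore the identity up to provable
equality, and this is completeness. To compare two given terms, the map has to
commute with prefixing in only finitely many places, and this can be arranged one
place at a time.

One correction is needed along the way. The unfolding axiom of~\cite{srsr} has
false instances, already for nondeterministic processes, so the soundness theorem
there does not hold as printed. We restrict the axiom. Completeness for the
restricted system is a stronger statement than completeness for the original one.

The paper contributes the following.
\begin{itemize}
\item After recalling the calculus (Section~\ref{sec:spec}), we give a
counterexample to the original unfolding axiom and prove the restricted system
sound (Section~\ref{sec:ax}).
\item We prove completeness, for both systems and every finitary theory, from
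three short lemmas (Section~\ref{sec:comp}).
\end{itemize}
Section~\ref{sec:related} credits the ideas we borrow, and
Section~\ref{sec:future} lists two open directions. The supporting facts of
Sections~\ref{sec:spec} and~\ref{sec:ax} are proved in the appendices. We use the
definitions of~\cite{srsr} and none of its results.

\section{Processes and Their Specifications}\label{sec:spec}

Fix a set $A$ of actions, an infinite set $V$ of variables, and an algebraic
theory $(S,\Eq)$ whose operations have finite arity and include a constant $0$.
Write $MX$ for the free $(S,\Eq)$-algebra on $X$, that is, the $S$-terms over $X$
modulo $\Eq$. Processes are coalgebras for the functor $B_MX=M(V+A\times X)$.
They are specified by the set $\Exp$ of \emph{terms}
\[
 e ::= v \mid \sigma(e_1,\dots,e_n) \mid ae \mid \mu v\,e
 \qquad (v\in V,\ a\in A,\ \sigma \text{ an $n$-ary operation of } S).
\]
We identify terms that differ in the names of bound variables. A
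\emph{substitution} is a function $\theta:V\to\Exp$, and $e\theta$ is the result
of applying it simultaneously to the free variables of $e$, avoiding capture. The
substitution $\theta_{v\mapsto g}$ sends $v$ to $g$ and otherwise agrees with
$\theta$. We write $e[g/v]$ when only $v$ is replaced.

A free occurrence of a variable is \emph{guarded} if it lies inside a subterm
$ad$, and $v$ is \emph{guarded in} $e$ if all its free occurrences are. The term
$e[g\gs v]$ results from putting $g$ for the guarded free occurrences of $v$ and
$0$ for the unguarded ones.

\paragraph*{Small-step Semantics}
A \emph{head form} is a term built by the operations of $S$ from \emph{leaves} of
the shapes $v$ and $ad$, where $d$ is any term. Reading $ad$ as the pair $(a,d)$,
head forms are exactly the $S$-terms over $V+A\times\Exp$. The head form of a
term is defined by
\[
\begin{aligned}
 \hd(v)&=v, &\qquad
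 \hd(\sigma(e_1,\dots,e_n))&=\sigma(\hd(e_1),\dots,\hd(e_n)),\\
 \hd(ae)&=ae, &
 \hd(\mu v\,e)&=\hd(e)[\mu v\,e\gs v].
\end{aligned}
\]
The operational semantics of~\cite{srsr} is the coalgebra
$\epsilon:\Exp\to B_M\Exp$ that sends $e$ to the $\Eq$-class of $\hd(e)$. It
interacts with substitution as follows (see Appendix~\ref{app:subst}).

\begin{lemma}\label{lem:hd}
Let $e,g\in\Exp$ and $v\in V$.
\begin{enumerate}
\item[(i)] Every free variable of $\hd(e)$ is free in $e$. If $v$ is guarded in
$e$, then $v$ is not a leaf of $\hd(e)$.
\item[(ii)] $\hd(e[g/v])$ is obtained from $\hd(e)$ by replacing each leaf $v$
with $\hd(g)$ and each leaf $ad$ with $a(d[g/v])$.
\end{enumerate}
In particular, if $v$ is guarded in $e$, then $\hd(e[g/v])=\hd(e)[g\gs v]$.
\end{lemma}

\paragraph*{Behavioural Equivalence}
Every finitary endofunctor on sets has a final coalgebra~\cite{barr}. Let
$(Z,\zeta)$ be the one for $B_M$, and let
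$\sem{-}:(\Exp,\epsilon)\to(Z,\zeta)$ be the unique homomorphism. Terms $e$ and
$f$ are \emph{behaviourally equivalent} if $\sem e=\sem f$. In~\cite{srsr} the
same map is also described denotationally. Our argument does not need that
description, but Appendix~\ref{app:den} proves that the two agree, so the
theorems below hold for either.

\section{An Axiomatisation and Its Soundness}\label{sec:ax}

The proof system of~\cite{srsr} consists of $\Eq$, the congruence rules for all
constructs including $\mu v$, an axiom \R2 for renaming bound variables, and
\[
 \R1\quad \mu v\,e=e[\mu v\,e\gs v]
 \qquad\qquad
 \R3\quad \frac{g=e[g/v]\qquad v\text{ guarded in }e}{g=\mu v\,e}.
\]
Our convention on bound variables absorbs \R2 (see Appendix~\ref{app:subst}). The
axiom \R1 is too strong.

\begin{example}\label{ex:unsound}
Take the theory of semilattices with bottom, so that $M$ is the finite powerset.
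Let
\[
 P=\mu v\,(w+\mu u\,(v+au)),\qquad Q=\mu u\,(P+au).
\]
Then $\epsilon(P)=\epsilon(Q)=\{w,(a,Q)\}$, so $P$ can output $w$ after
performing $a$. However, \R1 equates $P$ with $w+\mu u\,(0+au)$. The only
$a$-successor of this term is $\mu u\,(0+au)$, which has no output. The two sides
are not behaviourally equivalent.
\end{example}

The occurrence of $v$ in $\mu u\,(v+au)$ is unguarded, yet the inner loop reaches
it again after an action. For this reason the identity
$\epsilon(e[g\gs v])=\epsilon(e)[g\gs v]$ of~\cite[Lemma~C.9]{srsr} fails. We
exclude such occurrences:
\[
 \Rs\quad \mu v\,e=e[\mu v\,e\gs v]
 \quad\text{if no unguarded free occurrence of $v$ in $e$ lies under a $\mu$.}
\]
The condition holds when $e$ is a head form. It also holds when $v$ is guarded in
$e$, and then the axiom reads $\mu v\,e=e[\mu v\,e/v]$.

From now on, $\equiv$ is the least congruence on $\Exp$ that contains all
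instances of $\Eq$ and \Rs{} and is closed under \R3. The next lemma, proved in
Appendix~\ref{app:subst}, says that these laws can be used under a substitution.

\begin{lemma}\label{lem:subst}
If $e\equiv f$ and $g\equiv g'$, then $e[g/v]\equiv f[g'/v]$. Moreover, if $v$ is
guarded in $e$, then for every term $t$ and substitution $\theta$,
\begin{equation}\label{eq:fp}
 t\equiv(\mu v\,e)\theta \quad\Longleftrightarrow\quad
 t\equiv e\,\theta_{v\mapsto t}.
\end{equation}
\end{lemma}

An induction on derivations shows that $\epsilon$ descends to $\Expm$, which
gives the following (see Appendix~\ref{app:sound}).

\begin{theorem}[Soundness]\label{thm:sound}
For all terms $e$ and $f$, $e\equiv f$ implies $\sem e=\sem f$.
\end{theorem}

\section{Completeness by Induction on Terms}\label{sec:comp}

We first dispose of unguarded recursion. Call a term \emph{well guarded} if $v$
is guarded in $d$ for each of its subterms $\mu v\,d$. Since substitution avoids
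capture, substituting one well-guarded term into another gives a well-guarded
term.

\begin{lemma}\label{lem:guard}
Every term is $\equiv$-equivalent to a well-guarded head form.
\end{lemma}

\begin{proof}
By induction on the term. All cases except $\mu v\,e$ follow by congruence. In
that case $\mu v\,e\equiv\mu v\,p$ for a well-guarded head form $p$. Let $q$ be
$p$ with its leaves $v$ replaced by $0$, so that $v$ is guarded in $q$. The axiom
\Rs{} says that $\mu v\,p\equiv q[\mu v\,p/v]$. By \R3 and \Rs,
\[
 \mu v\,p\equiv\mu v\,q\equiv q[\mu v\,q/v],
\]
and the last term is a well-guarded head form.
\end{proof}

Next we build the map promised in the introduction.

\begin{definition}
Let $\phi:Z\to\Exp$ be any function. For a term $g$, let $g^\phi$ be $\hd(g)$
with each leaf $ad$ replaced by $a\,\phi\sem d$. We say that $\phi$ \emph{solves}
a set $G$ of terms if $\phi\sem g\equiv g^\phi$ for all $g\in G$.
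\end{definition}

Directly from the definition,
\begin{equation}\label{eq:hom}
 v^\phi=v,\qquad
 \sigma(g_1,\dots,g_n)^\phi=\sigma(g_1^\phi,\dots,g_n^\phi),\qquad
 (ag)^\phi=a\,\phi\sem g.
\end{equation}
Since $\Expm$ satisfies $\Eq$, there is an $S$-homomorphism
$M(V+A\times Z)\to\Expm$ with $v\mapsto[v]$ and $(a,z)\mapsto[a\,\phi(z)]$. It
sends $\zeta\sem g=B_M(\sem{-})(\epsilon(g))$ to $[g^\phi]$. Hence, for every
$\phi$,
\begin{equation}\label{eq:inv}
 \sem g=\sem{g'}\quad\Longrightarrow\quad g^\phi\equiv (g')^\phi.
\end{equation}

\begin{lemma}\label{lem:solve}
Every finite set of terms is solved by some $\phi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:inv} we may assume that the terms $g_1,\dots,g_n$ of the set have
distinct behaviours. Choose distinct variables $x_1,\dots,x_n$ that are free in
none of them. Put $\phi_0\sem{g_i}=x_i$, let $\phi_0$ be $0$ elsewhere, and for
$i=1,\dots,n$ define
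\[
 t_i=\mu x_i\,g_i^{\phi_{i-1}},\qquad \phi_i(z)=\phi_{i-1}(z)[t_i/x_i].
\]
We show that $\phi_i$ solves $\{g_1,\dots,g_i\}$. For every $j$, the variable
$x_i$ is not a leaf of $\hd(g_j)$. So $x_i$ is guarded in $g_j^{\phi_{i-1}}$, and
$g_j^{\phi_i}=g_j^{\phi_{i-1}}[t_i/x_i]$. For $j<i$ it therefore suffices to
apply $[t_i/x_i]$ to $\phi_{i-1}\sem{g_j}\equiv g_j^{\phi_{i-1}}$. For $j=i$ we
still have $\phi_{i-1}\sem{g_i}=x_i$, so by \Rs,
\[
 \phi_i\sem{g_i}=t_i\equiv g_i^{\phi_{i-1}}[t_i/x_i]=g_i^{\phi_i}. \qedhere
\]
\end{proof}

The set in Lemma~\ref{lem:solve} is arbitrary. In particular, we will never have
to check that a set is closed under transitions.

The main step is that $(-)^\phi$ commutes with any well-guarded term, provided
$\phi$ solves a suitable finite set. For a substitution $\theta$, write
$\theta^\phi$ for the substitution $v\mapsto\theta(v)^\phi$.

\begin{lemma}\label{lem:main}
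For every well-guarded term $e$ and substitution $\theta$, there is a finite set
$G$ of terms such that
\[
 (e\theta)^\phi\equiv e\,\theta^\phi\qquad\text{whenever $\phi$ solves $G$.}
\]
\end{lemma}

\begin{proof}
By induction on $e$, for all $\theta$ at once.
\begin{itemize}
\item If $e$ is a variable, the two sides are equal. Take $G=\emptyset$.

\item If $e=\sigma(e_1,\dots,e_n)$, take the union of the sets for the pairs
$(e_i,\theta)$ and use~\eqref{eq:hom}.

\item If $e=ad$, add the term $d\theta$ to the set for $(d,\theta)$. Then
\[
 (e\theta)^\phi=a\,\phi\sem{d\theta}\equiv a\,(d\theta)^\phi
 \equiv a\,(d\,\theta^\phi)=e\,\theta^\phi.
\]

\item If $e=\mu v\,d$, put $g=e\theta$ and take the set for
$(d,\theta_{v\mapsto g})$. As $v$ is guarded in $d$, \eqref{eq:fp} gives
$g\equiv d\,\theta_{v\mapsto g}$. By soundness with~\eqref{eq:inv}, and then by
the induction hypothesis,
\[
 g^\phi\equiv(d\,\theta_{v\mapsto g})^\phi
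 \equiv d\,(\theta^\phi)_{v\mapsto g^\phi}.
\]
Now~\eqref{eq:fp}, read from right to left with $t=g^\phi$, gives
$g^\phi\equiv(\mu v\,d)\,\theta^\phi$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
For all terms $e$ and $f$, $\sem e=\sem f$ implies $e\equiv f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:guard} and soundness, we may assume that $e$ and $f$ are well
guarded. Apply Lemma~\ref{lem:main} to each with the identity substitution
$\iota$, and use Lemma~\ref{lem:solve} to find a $\phi$ that solves the union of
the two sets. By~\eqref{eq:hom} we have $\iota^\phi=\iota$. Therefore
$e\equiv e^\phi\equiv f^\phi\equiv f$, where the middle step is~\eqref{eq:inv}.
\end{proof}

Every instance of \Rs{} is an instance of \R1, so we recover
\cite[Corollary~5.1]{srsr}.

\begin{corollary}
Behaviourally equivalent terms are provably equal from $\Eq$ and \R1--\R3.
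\end{corollary}

Theorem~\ref{thm:complete} also shows that the side condition costs nothing:
every true instance of \R1 remains derivable.

\begin{example}
For $e=\mu v\,av$ and $f=\mu v\,aav$, Lemma~\ref{lem:main} produces the sets
$\{e\}$ and $\{af,f\}$. These three terms have one behaviour, to which
Lemma~\ref{lem:solve} assigns $t=\mu x\,ax$. Thus $e^\phi=f^\phi=at$. The
induction derives $at\equiv a(at)$ for $e$ and $at\equiv aa(at)$ for $f$, and \R3
turns these into $e\equiv at\equiv f$.
\end{example}

\section{Related Work}\label{sec:related}

The calculus and its completeness theorem are due to Schmid, R\'o\.zowski, Silva
and Rot~\cite{srsr}, who generalise Milner~\cite{milner84}. Their proof, like the
earlier coalgebraic proofs in~\cite{sbr,bms}, establishes a finality property of
terms modulo the axioms. Schmid develops the framework further
in~\cite{ordered,thesis}, with a different treatment of unguarded recursion. We
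have not seen Example~\ref{ex:unsound} in print, but claim no priority for
noticing the problem. Our soundness proof uses the method of~\cite{srsr}, which
goes back to~\cite{jacobs,sbr}.

The closest simplification of Milner's argument that we know is by Liu and
Yu~\cite{liuyu}, for nondeterministic processes with silent steps. They avoid
merging two systems of equations by using canonical solutions, those with the
fewest states. Grabmayer and Fokkink~\cite{gf} likewise pass to the bisimulation
collapse. Indexing unknowns by behaviours, as in Lemma~\ref{lem:solve}, is the
same idea. It simplifies the middle step of the classical plan.
Lemma~\ref{lem:main} replaces the other two steps: we never show that a term
solves a finite system, and we never compare two solutions of a system.

Lemma~\ref{lem:solve} itself is the existence half
of~\cite[Theorem~5.7]{milner84}, with the elimination arranged much as
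in~\cite{sbr,bms}. Reducing to guarded terms first, as in Lemma~\ref{lem:guard},
follows Milner~\cite{milner89}.

The last case of Lemma~\ref{lem:main} adapts a familiar fact about iterative
algebras, that homomorphisms between them automatically preserve
solutions~\cite{nelson,amv}. We apply its argument to one unknown at a time, and
to a map that is known to respect prefixing at only finitely many places. A
comparable saving appears in Kapp\'e's proof of the finite model property of
Kleene algebra~\cite{kappe}, which avoids showing that an expression equals the
solution of its own automaton.

\section{Future Work}\label{sec:future}

In Section~\ref{sec:comp}, only Lemma~\ref{lem:guard} applies an axiom to an
unguarded recursion. It would be interesting to see whether the proof extends to
the ordered calculi of~\cite{ordered}, where such recursion is a least fixed
point.

We do not address the completeness question for star fragments raised
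in~\cite{srsr}. The obstacle for our method is Lemma~\ref{lem:solve}, whose terms
need not be star expressions.

\appendix

\section{Notes on Substitution}\label{app:subst}

\begin{proof}[Proof of Lemma~\ref{lem:hd}]
Both parts go by induction on $e$, and only the case $e=\mu u\,e'$ is not
immediate. Choose $u\neq v$ not free in $g$, and recall that
$\hd(e)=\hd(e')[e\gs u]$.

(i) A free variable of $\hd(e)$ is either free in $e$, or free in $\hd(e')$ and
different from $u$. A variable leaf of $\hd(e)$ is a leaf of $\hd(e')$, and $v$
is guarded in $e'$ if it is guarded in $e$. Both claims follow from the induction
hypothesis.

(ii) Put $f=e[g/v]$, so that $\hd(f)=\hd(e'[g/v])[f\gs u]$. By the induction
hypothesis, both terms to be compared arise from $\hd(e')$ by replacing leaves.
In both, a leaf $u$ becomes $0$, a leaf $v$ becomes $\hd(g)$ (in which $u$ is not
free, by~(i)), and other variable leaves stay. A leaf $ad$ becomes
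$a(d[g/v][f/u])$ in one and $a(d[e/u][g/v])$ in the other. These are equal
because $u\ne v$ and $u$ is not free in $g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subst}]
Congruence alone shows that $g\equiv g'$ implies $f[g/v]\equiv f[g'/v]$.

Given $e$, $v$ and $\theta$, pick a fresh $u$ and put
$e'=e\,\theta_{v\mapsto u}$. Then
\[
 (\mu v\,e)\theta=\mu u\,e',\qquad e'[t/u]=e\,\theta_{v\mapsto t},
\]
and $u$ occurs free in $e'$ at exactly the positions where $v$ occurs free in
$e$. So $\theta$ turns an instance of \Rs{} or \R3 for $(v,e)$ into an instance
for $(u,e')$, side conditions included. It also preserves instances of $\Eq$. By
induction on derivations, $e\equiv f$ implies $e\theta\equiv f\theta$ for all
$\theta$; at the congruence rule for $\mu v$, apply the induction hypothesis with
$\theta_{v\mapsto u}$. This proves the first claim.

In the same notation, \eqref{eq:fp} says that $t\equiv\mu u\,e'$ if and only if
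$t\equiv e'[t/u]$, where $u$ is guarded in $e'$. From right to left this is \R3.
From left to right, $t\equiv e'[\mu u\,e'/u]\equiv e'[t/u]$ by \Rs{} and
congruence.
\end{proof}

\paragraph*{Bound Variables}
In~\cite{srsr}, terms are not identified up to renaming, and substitution is
undefined where it might capture a variable. Where it is defined it agrees with
ours, and hence so does $\epsilon$. Our derivations can be replayed in that
setting. Two terms that differ in bound names can be brought to the same term by
\R2 and congruence. Also, each instance of \Rs{} or \R3 has a representative in
which all bound variables of $e$ are fresh, and then the substitutions in it are
defined.

\section{Proofs from Section~\ref{sec:ax}}\label{app:sound}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
For head forms $p$ and $q$, write $p\approx q$ if they have the same image in
$M(V+A\times\Expm)$. We first note that
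\begin{equation}\label{eq:approx}
 p\approx q\ \text{ and }\ g\equiv g'
 \quad\Longrightarrow\quad p[g\gs v]\approx q[g'\gs v].
\end{equation}
Indeed, $[g\gs v]$ acts on images as the endomorphism of this free algebra that
sends $v$ to $0$, fixes the other variables, and sends $(a,[d])$ to
$(a,[d[g/v]])$. By Lemma~\ref{lem:subst}, this endomorphism is well defined and
depends only on the class of $g$.

We show by induction on derivations that $e\equiv f$ implies
$\hd(e)\approx\hd(f)$.
\begin{itemize}
\item The rules of equivalence, the instances of $\Eq$ and congruence for
$\sigma$ are immediate, as $\hd$ is an $S$-homomorphism. Congruence for prefixing
holds by the definition of $\approx$.

\item Congruence for $\mu v$ is~\eqref{eq:approx} with $p=\hd(e)$, $q=\hd(f)$,
$g=\mu v\,e$ and $g'=\mu v\,f$.

\item For \Rs, it suffices to show that $\hd(e[g\gs v])=\hd(e)[g\gs v]$ under the
side condition, and to take $g=\mu v\,e$. If $v$ is guarded in $e$, this is
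Lemma~\ref{lem:hd}. If $e=v$, both sides are $0$. Otherwise the side condition
forces $e=\sigma(e_1,\dots,e_n)$ and holds for each $e_i$, so induction on $e$
applies.

\item For \R3, we use the induction hypothesis, Lemma~\ref{lem:hd},
and~\eqref{eq:approx} with the derived equation $g\equiv\mu v\,e$:
\[
 \hd(g)\approx\hd(e[g/v])=\hd(e)[g\gs v]\approx\hd(e)[\mu v\,e\gs v]
 =\hd(\mu v\,e).
\]
\end{itemize}
So $\epsilon$ induces a coalgebra structure on $\Expm$ for which the quotient map
is a homomorphism. By finality, $\sem{-}$ factors through the quotient map.
\end{proof}

\section{Notes on the Denotational Semantics}\label{app:den}

Nothing above depends on this appendix. The structure map of a final coalgebra is
a bijection~\cite{lambek}, so behaviours can be specified through $\zeta$. The
denotational semantics of~\cite{srsr} interprets variables, prefixing and the
operations of $S$ in $Z$ by
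\[
 \zeta(v)=v,\qquad \zeta(at)=(a,t),\qquad
 \zeta(\sigma(t_1,\dots,t_n))=\sigma(\zeta(t_1),\dots,\zeta(t_n)).
\]
Substitution $t\{s/v\}$ and recursion $\mu v\,t$ on behaviours are defined there
by two further equations.
\begin{enumerate}
\item[(a)] $\zeta(t\{s/v\})$ is $\zeta(t)$ with $v$ replaced by $\zeta(s)$ and
each $(a,r)$ by $(a,r\{s/v\})$.
\item[(b)] For $s=\mu v\,t$, $\zeta(s)$ is $\zeta(t)$ with $v$ replaced by $0$
and each $(a,r)$ by $(a,r\{s/v\})$.
\end{enumerate}
The following is~\cite[Theorem~4.1]{srsr}.

\begin{proposition}
The map $\sem{-}$ commutes with all term constructs, and so it equals the
denotational semantics.
\end{proposition}

\begin{proof}
For variables, prefixing and operations, apply $\zeta$ to both sides. For
recursion, let $g=\mu v\,e$ and $s=\mu v\,\sem e$, and define
$k_1,k_2:\Exp\to Z$ by
\[
 k_1(d)=\sem{d[g/v]},\qquad k_2(d)=\sem d\{s/v\}.
\]
Then $k_1(v)=\sem g$ and $k_2(v)=s$, so it suffices to show that $k_1=k_2$. Let
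$p$ be $\hd(e)$ with its leaves $v$ replaced by $0$. Let $\beta(d)$ be the
$\Eq$-class of $\hd(d)$ with its leaves $v$ replaced by $p$.

By Lemma~\ref{lem:hd}(ii) for $i=1$, and by~(a) for $i=2$, $\zeta(k_i(d))$ is
$\epsilon(d)$ with $v$ replaced by $\zeta(k_i(v))$ and each $(a,d')$ by
$(a,k_i(d'))$. By the definition of $\hd(g)$ for $i=1$, and by~(b) for $i=2$,
$\zeta(k_i(v))=B_M(k_i)([p]_\Eq)$. Together these give
$\zeta\circ k_i=B_M(k_i)\circ\beta$. Thus $k_1$ and $k_2$ are both homomorphisms
$(\Exp,\beta)\to(Z,\zeta)$, and they are equal by finality.
\end{proof}

\end{document}
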